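# Cocycle rigidity and parameter rigidity of nilpotent actions: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Maruhashi's theorem relating real cocycle rigidity, nonabelian cocycle rigidity and parameter rigidity for locally free actions of simply connected nilpotent Lie groups. It rests on two observations in exponential coordinates. First, the average of a cocycle that is constant modulo the centre is a homomorphism. Second, the transfer map of a central time change is, modulo the centre, a bounded polynomial along each orbit.

## 1. The theorem

Let $N$ be a simply connected nilpotent Lie group with a smooth right action $(x,g)\mapsto x\cdot g$ on a closed manifold $M$. Assume that the action is *locally free*, that is, its stabilisers are discrete.

A *cocycle* with values in a Lie group $H$ is a smooth map $c\colon M\times N\to H$ such that
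$$c(x,gh)=c(x,g)\,c(x\cdot g,h).$$
It is *constant* if it does not depend on $x$, and it is then a homomorphism. For a smooth map $P\colon M\to H$, define the cohomologous cocycle
$$c^P(x,g)=P(x)^{-1}\,c(x,g)\,P(x\cdot g).$$
Note that $(c^P)^Q=c^{PQ}$. Call $c$ *reducible* if some $c^P$ is constant. After multiplying $P$ on the right by a constant, we may then assume that $P=e$ at any chosen point. The action is *$H$-rigid* if every $H$-valued cocycle is reducible.

The action is *parameter rigid* if the following holds for every smooth action $*$ of $N$ with the same orbit foliation. There are an automorphism $\Phi$ of $N$ and a diffeomorphism $F$ of $M$ with
$$F(x\cdot g)=F(x)*\Phi(g),$$
and $F$ is joined to the identity by a continuous homotopy through smooth maps that preserve each orbit.

**Theorem** (Maruhashi [M1, Theorem 5]).

1. *The action is $\mathbb R$-rigid if and only if it is $N$-rigid.*
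2. *If the action is parameter rigid and has a dense orbit, then it is $\mathbb R$-rigid.*

### Previous work

Matsumoto and Mitsumatsu [MM] treated $N=\mathbb R^n$. They also showed that $G$-rigidity implies parameter rigidity for actions of contractible groups $G$. Dos Santos [dS] proved that $\mathbb R$-rigidity implies $N$-rigidity for Heisenberg groups.

The general theorem is in [M1]. Maruhashi extended the method to solvable groups, using twisted leafwise cohomology [M2, M3], and removed the dense orbit hypothesis (see [M3] and the introduction of [M2]). The simplest earlier proof that I know is the one in [M1].

### What is new

The contribution is the proof.

* **Part 1.** The proofs in [M1] and [M2] convert cocycles into leafwise 1-forms satisfying the Maurer–Cartan equation. They remove an obstruction in degree two, and then compute gauge transformations modulo successive terms of the lower central series. Here the whole induction step is to integrate the cocycle identity once.
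* **Part 2.** The proof in [M1] runs a second induction along the lower central series, correcting a transfer map and an automorphism at each stage. Here there is no induction: it is replaced by the fact that a bounded polynomial is constant. The perturbed action is also defined directly, without integrating a form.

No differential forms, leafwise cohomology or higher-order error terms appear. Three ideas are retained from [M1], where they occur in infinitesimal form: using an invariant measure, perturbing in a central direction, and exploiting the boundedness of the transfer map.

Sections 2 and 3 contain the proof. Section 4 proves the standard passage from a conjugacy to a transfer map, which [M1] uses without proof. Section 5 is not needed for the Theorem. It completes the equivalence of all three rigidity properties, so that no rigidity result has to be quoted.

### Background used

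Since $N$ is nilpotent, it is amenable, so it preserves a Borel probability measure $\mu$ on $M$.

We identify each simply connected nilpotent Lie group $H$ with its Lie algebra by the exponential map [CG, §1.2]. Thus $H$ is a vector space, $e=0$ and $h^{-1}=-h$. We use two textbook facts.

* Multiplication is polynomial. The smooth homomorphisms between such groups are exactly the Lie algebra homomorphisms, so they are linear.
* The centre $Z$ is a linear subspace, nonzero if $H\ne0$, and $hz=h+z$ for $h\in H$, $z\in Z$. The quotient $H/Z$ is again simply connected and nilpotent.

We assume $N\neq0$, since otherwise there is nothing to prove.

## 2. Proof of part 1

Suppose that the action is $\mathbb R$-rigid. We show that it is $H$-rigid for every simply connected nilpotent $H$, by induction on $\dim H$. The case $H=0$ is trivial.

Let $c$ be an $H$-valued cocycle, and let $Z$ be the centre of $H$. By induction, $c \bmod Z$ is made constant by a smooth map $M\to H/Z$. Lift this map to $P\colon M\to H$ by a linear section, and replace $c$ by $c^P$. Now $c(x,g)\bmod Z$ does not depend on $x$. Put
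$$\varphi(g)=\int_M c(x,g)\,d\mu(x),\qquad b(x,g)=c(x,g)-\varphi(g).$$
Then $b$ is smooth, takes values in $Z$, and has mean zero in $x$. Since $b$ is central, the cocycle identity for $c$ reads
$$\varphi(gh)+b(x,gh)=\varphi(g)\varphi(h)+b(x,g)+b(x\cdot g,h).$$
Integrating against the invariant measure $\mu$ gives $\varphi(gh)=\varphi(g)\varphi(h)$. Cancelling these terms shows that $b$ is a $Z$-valued cocycle.

By $\mathbb R$-rigidity, applied to each coordinate of $b$, there is a smooth $u\colon M\to Z$ such that $b^u$ is constant. Then $c^u=\varphi+b^u$ is constant. This completes the induction.

Conversely, suppose that the action is $N$-rigid. Choose a nonzero linear form $\lambda$ on $N$ that vanishes on all Lie brackets, and $X\in N$ with $\lambda(X)=1$. Both $\lambda$ and $t\mapsto tX$ are homomorphisms. If $b$ is a real cocycle, then $bX$ is an $N$-valued cocycle, so some $(bX)^P$ is constant. Applying $\lambda$ shows that $b^{\lambda\circ P}$ is constant. ∎

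## 3. Proof of part 2

**Lemma 1.** *Let $c$ be a cocycle with values in a simply connected nilpotent Lie group, such that each $c(x,\cdot)$ is polynomial. If $c^P$ is constant, then $P$ is constant on each orbit.*

*Proof.* Write $c^P=\Phi$, a homomorphism. Then $P(x\cdot g)=c(x,g)^{-1}P(x)\Phi(g)$ is polynomial in $g$. It is bounded because $M$ is compact, so it is constant. ∎

Call an $N$-valued cocycle $a$ a *time change* if each $a(x,\cdot)$ is a diffeomorphism of $N$. The next lemma translates the definition of parameter rigidity into the language of cocycles. It is proved in Section 4.

**Lemma 2.** *If the action is parameter rigid, then every time change is reducible.*

Now assume the hypotheses of part 2, and let $b$ be a real cocycle. Fix $z\ne0$ in the centre $Z$ of $N$, and put $\beta(x)=\frac{d}{dt}\big|_{t=0}b(x,tz)$. Multiplying $b$ by a nonzero constant does not affect its reducibility, so we may assume $|\beta|\le\frac12$. Define
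$$a(x,g)=g+b(x,g)z.$$
This is a cocycle because $z$ is central.

The map $a(x,\cdot)$ preserves each line parallel to $z$. Since $b(x,g+tz)=b(x,g)+b(x\cdot g,tz)$, its derivative along such a line is $1+\beta(x\cdot g)\ge\frac12$. It is therefore bijective with invertible differential, so $a$ is a time change.

By Lemma 2, some $a^P$ is constant. We may assume $P(x_0)=e$ at a point $x_0$ whose orbit is dense. Modulo $Z$ we have $a(x,g)\equiv g$, so Lemma 1, applied in $N/Z$, shows that $P\bmod Z$ is constant on each orbit. By density, $P(M)\subset Z$. Hence
$$a^P(x,g)=g+b(x,g)z-P(x)+P(x\cdot g).$$
Apply a linear form $\ell$ with $\ell(z)=1$. We obtain
$$b^{\ell\circ P}(x,g)=\ell\big(a^P(x,g)\big)-\ell(g),$$
which does not depend on $x$. Thus $b$ is reducible. ∎

## 4. Proof of Lemma 2

This section is standard path lifting; see [A] for background. Let $*$ be any smooth locally free action of $N$ on $M$. We have the following uniqueness principle.

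**(U)** *Fix $x\in M$. Let $p,q$ be continuous maps from a connected space to $N$ with $x*p=x*q$. If they agree at one point, they agree everywhere.*

Indeed, $pq^{-1}$ takes values in the discrete stabiliser of $x$.

**Lemma 3.** *Let $Y$ be a manifold and $f_t\colon Y\to M$, $0\le t\le 1$, a continuous homotopy through smooth maps. Suppose that each path $t\mapsto f_t(y)$ lies in one orbit. Then $f_1(y)=f_0(y)*Q(y)$ for a smooth map $Q\colon Y\to N$, with $Q(y)=e$ whenever the path of $y$ is constant.*

*Proof.* Cover $M$ by flow boxes $T\times V\cong T*V$, where $T$ is a transversal disc and $V$ is an open neighbourhood of $e$. An orbit meets $T$ in a countable set, because $\{g:x*g\in T\}$ is discrete. So a path that stays in one orbit and one box has constant $T$-coordinate.

Each point of $Y$ has a neighbourhood $W$ and a subdivision $0=t_0<\dots<t_m=1$ such that the homotopy maps each $W\times[t_i,t_{i+1}]$ into one box. Let $v_i$ be the $V$-coordinate of that box. For $y\in W$, set $Q_0(y)=e$ and
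$$Q_t(y)=Q_{t_i}(y)\;v_i(f_{t_i}(y))^{-1}\,v_i(f_t(y))\qquad(t_i\le t\le t_{i+1}).$$
This is continuous in $t$ and smooth in $y$, and $f_t(y)=f_0(y)*Q_t(y)$. By (U) in the variable $t$, these local definitions agree on overlaps. Take $Q=Q_1$. ∎

*Proof of Lemma 2.* Let $a$ be a time change. Since $(x,g)\mapsto(x,a(x,g))$ is a diffeomorphism of $M\times N$, the formula
$$x*a(x,g)=x\cdot g$$
defines a smooth map $*\colon M\times N\to M$. It is an action, because $a(x,e)=e$ and
$$\big(x*a(x,g)\big)*a(x\cdot g,h)=x\cdot gh=x*\big(a(x,g)\,a(x\cdot g,h)\big).$$
Its orbit maps are those of the original action composed with diffeomorphisms of $N$. So it is locally free and has the same orbit foliation.

Let $F$ and $\Phi$ be given by parameter rigidity. By Lemma 3, $F(x)=x*P(x)$ for a smooth $P\colon M\to N$. The equation $F(x\cdot g)=F(x)*\Phi(g)$ becomes
$$x*\big(a(x,g)P(x\cdot g)\big)=x*\big(P(x)\Phi(g)\big).$$
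The two bracketed expressions agree at $g=e$, so (U) gives $a^P=\Phi$. ∎

The proof of the Theorem is now complete.

## 5. Complement: the full equivalence

The same tools give the sharpest known form of the result.

**Corollary** ([MM], [M1], [M3]). *Without any assumption on dense orbits, $\mathbb R$-rigidity, $N$-rigidity and parameter rigidity are equivalent.*

By part 1, two implications remain.

### $N$-rigidity implies parameter rigidity

Let $*$ be an action with the same orbit foliation. Its orbits have dimension $\dim N$, so it is locally free.

Lemma 3, applied to $f_t(x,g)=x\cdot(tg)$, gives a smooth map $a$ with $x\cdot g=x*a(x,g)$ and $a(x,e)=e$. Exchanging the two actions gives a smooth $a'$ with $x*g=x\cdot a'(x,g)$ and $a'(x,e)=e$. By (U), $a$ is a cocycle and $a'(x,a(x,g))=g$.

By hypothesis, $a^P=\Phi$ for some $P$ and some endomorphism $\Phi$. Fix $x$. Every $g\in\ker\Phi$ satisfies
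$$g=a'\big(x,\,P(x)P(x\cdot g)^{-1}\big),$$
and the right side stays in a compact set. So the linear map $\Phi$ has bounded kernel, and is therefore an automorphism.

Put $F(x)=x*P(x)$. Then $F(x\cdot g)=F(x)*\Phi(g)$, and $x*(tP(x))$ is the required homotopy. The smooth map
$$E(x)=x\cdot\Phi^{-1}\big(P(x)^{-1}\big)$$
satisfies $F\circ E=\mathrm{id}$, so it is an injective local diffeomorphism. It maps each component of $M$ to an open and closed subset of that component, so it is onto. Hence $F=E^{-1}$ is a diffeomorphism. ∎

### Parameter rigidity implies $\mathbb R$-rigidity

In Section 3, the dense orbit was used only to show that the smooth invariant map $P\bmod Z$ is constant. So it suffices to prove that parameter rigidity forces every smooth invariant function $f\colon M\to\mathbb R$ to be constant. Fix $x_0$ and replace $f$ by $(f-f(x_0))^2$. Then $f\ge0$ and $f(x_0)=0$, and we must show that $f=0$.

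We use the classical Schenkman–Jacobson construction of an outer derivation [J]. All brackets below are Lie brackets. Take $\lambda$ as in Section 2, and let
$$C=\{w\in N:[w,\ker\lambda]=0\}.$$
Since $C\supset Z\ne0$, nilpotency gives $C\not\subset[C,N]$. Choose $w\in C\setminus[C,N]$, with its sign such that $\lambda(w)\ge0$.

For $t\ge0$, the linear map $A_t(g)=g+t\lambda(g)w$ has determinant $1+t\lambda(w)>0$. It is an automorphism, because
$$[A_tg,A_th]=[g,h]+t\,[w,\lambda(g)h-\lambda(h)g]=[g,h]=A_t[g,h].$$
As $f$ is invariant, $a(x,g)=A_{f(x)}(g)$ is a time change.

By Lemma 2, some $a^P$ is constant, with $P(x_0)=e$. By Lemma 1, $P$ is invariant. Evaluating at $x_0$ then gives $a^P(x,g)=g$. Fix $x$ and put $p=P(x)$. We have $a(x,g)=pgp^{-1}=e^{\operatorname{ad}p}g$, that is,
$$(e^{\operatorname{ad}p}-1)\,g=f(x)\lambda(g)\,w\qquad\text{for all }g\in N.$$
Since $\operatorname{ad}p$ is nilpotent, $e^{\operatorname{ad}p}-1$ is the product of $\operatorname{ad}p$ and an invertible operator that commutes with it. So it has the same kernel and image as $\operatorname{ad}p$. Its kernel contains $\ker\lambda$, so $p\in C$. Its image therefore lies in $[C,N]$. As $w\notin[C,N]$, we conclude that $f(x)=0$. ∎
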